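# On the singular set of the quasi-geostrophic equation with the supercritical fractional Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the surface quasi-geostrophic equation with dissipation $\Lambda^\alpha$ and arbitrary $L^2$ data. For $2/3\le\alpha<1$ we prove that every suitable weak solution is smooth in space outside a closed set of zero $(5-3\alpha)$-dimensional Hausdorff measure. This is a Caffarelli–Kohn–Nirenberg theorem in the whole range predicted by the scaling of the energy. Partial regularity was known for $\alpha>(1+\sqrt{33})/8$, with a larger dimension. The proof rests on a local regularity criterion in a norm that allows linear growth at infinity.

## 1. Introduction

The subject of this paper is the quasi-geostrophic equation on the plane,

$$
\begin{cases}
\partial_t\theta+\Lambda^\alpha\theta+u\cdot\nabla\theta=0, & t>0,\ x\in\mathbb R^2,\\
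u=R^\perp\theta:=\nabla^\perp\Lambda^{-1}\theta, & t>0,\ x\in\mathbb R^2,\\
\theta(0,x)=\theta_0(x), & x\in\mathbb R^2,
\end{cases}\tag{1.1}
$$

with $\Lambda=(-\Delta)^{1/2}$ and $0<\alpha<1$. It models the temperature on the boundary of a rapidly rotating stratified fluid. Since [8] it has also served as a test case for the three-dimensional Euler and Navier–Stokes equations. It is invariant under $\theta\mapsto r^{\alpha-1}\theta(r^\alpha t,rx)$, so the critical Hölder exponent is $1-\alpha$.

We begin with what is known about regularity. Solutions are globally smooth when $\alpha>1$ (Constantin and Wu [10]) and when $\alpha=1$ (Caffarelli and Vasseur [6]; Kiselev, Nazarov and Volberg [22]). For $\alpha<1$ the corresponding problem is open. Global weak solutions exist [25], are bounded for positive times [12], and become smooth after a finite time [27, 13, 21]. They are smooth whenever they satisfy suitable subcritical or critical bounds [11, 16].

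The theory of uniqueness has the same threshold. Wang and Zhang [30] constructed local solutions in $B^{1-\alpha}_{\infty,q}$. Iwabuchi and Okazaki [18] proved uniqueness in $C([0,T];B^{1-\alpha}_{\infty,\infty})$ under a low-frequency condition on the velocity and the condition

$$
\lim_{j\to\infty}2^{(1-\alpha)j}\|\phi_j*\theta_0\|_{L^\infty}=0; \tag{1.2}
$$

see also [24]. In rougher classes uniqueness fails, both for very weak solutions [4] and for the forced equation [23]. No a priori estimate provides the critical regularity that the positive results require. This leads to the question we address: on how large a set does a solution with merely $L^2$ data have that regularity?

For the Navier–Stokes equations the standard answer is the theorem of Caffarelli, Kohn and Nirenberg [5], which followed work of Scheffer [26]. It bounds the singular set by exactly the dimension that the scaling of the energy predicts. For (1.1), the best result known to us is due to Colombo and Haffter [7]. They introduced suitable weak solutions and, in the present normalization, bounded the dimension of the singular set in space-time by

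$$
\frac{2+\alpha-\alpha^2}{\alpha^2}.
$$

This is less than $3$ only for $\alpha>(1+\sqrt{33})/8\approx0.843$. Their dimensional analysis suggests the bound $(4-2\alpha)/\alpha$. We prove the bound $5-3\alpha$, which is smaller than both, for all $2/3\le\alpha<1$.

Let $k(x)=c_\alpha|x|^{-2-\alpha}$ be the kernel of $\Lambda^\alpha$, so that

$$
\mathcal E(f,g):=\frac12\iint k(x-y)\big(f(x)-f(y)\big)\big(g(x)-g(y)\big)\,dx\,dy=\langle\Lambda^\alpha f,g\rangle .
$$

The following definition is modelled on [7].

**Definition 1.** Let $\theta_0\in L^2$. A distributional solution $\theta$ of (1.1) is a *suitable weak solution* if it has the following properties.

1. The map $\theta:[0,\infty)\to L^2$ is weakly continuous, $\theta(0)=\theta_0$, and $\|\theta(t)\|_{L^2}^2+2\int_0^t\mathcal E(\theta,\theta)\le\|\theta_0\|_{L^2}^2$ for all $t$.
2. For every $t_1>0$, $\theta$ is bounded on $[t_1,\infty)\times\mathbb R^2$.
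3. There is a set $\mathcal T\subset(0,\infty)$ with null complement such that
$$
\int\beta(\theta)\zeta\,dx\,\Big|_{t_0}^{t}+\int_{t_0}^t\mathcal E\big(\theta,\zeta\beta'(\theta)\big)\le\int_{t_0}^t\!\int\beta(\theta)(\partial_t\zeta+u\cdot\nabla\zeta) \tag{1.3}
$$
for all $t_0\in\mathcal T$, all $t>t_0$, all $0\le\zeta\in C^1_c([t_0,t]\times\mathbb R^2)$, and all $\beta(a)=|a-c|^m$ with $c\in\mathbb R$ and $m\ge2$.

Vanishing viscosity limits are suitable, so such solutions exist for all $\theta_0\in L^2$ (Appendix A).

**Definition 2.** A point $(t,x)$ with $t>0$ is *regular* if it has a neighbourhood in space-time on which every $\nabla^n\theta$ is bounded. The remaining points form the relatively closed *singular set* $\Sigma$. We write $\Sigma(t)=\{x:(t,x)\in\Sigma\}$.

In our main results, $\mathcal H^d$ is the Hausdorff measure for the Euclidean metric.

**Theorem 1.1 (Non-end-point case).** *Let $2/3<\alpha<1$ and let $\theta$ be a suitable weak solution.*

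1. *We have $\mathcal H^{5-3\alpha}(\Sigma)=0$. For each $t_1>0$, the set $\Sigma\cap\{t\ge t_1\}$ is compact and has upper box dimension at most $5-3\alpha$.*
2. *If $2(1-\alpha)/\alpha\le d\le1$, then $\mathcal H^{4-2\alpha-\alpha d}(\Sigma(t))=0$ for $\mathcal H^d$-almost every $t>0$. In particular, $\mathcal H^{4-3\alpha}(\Sigma(t))=0$ for almost every $t$.*
3. *For each $r>0$ there is a set $N_r$ in space-time with*
$$|N_r|\le C\,r^{3\alpha-2}\,\|\theta_0\|_{L^2}^2$$
*such that every $(t,x)\notin N_r$ with $t>2r^\alpha$ is regular and satisfies $|\nabla^n\theta(t,x)|\le C_nr^{1-\alpha-n}$ for all $n\ge1$. The constants depend only on $\alpha$ and $n$.*

**Theorem 1.2 (End-point case).** *If $\alpha=2/3$, the singular set of every suitable weak solution has Lebesgue measure zero.*

**Remark 1.1.** The estimate in Theorem 1.1 (3) is scale invariant. By scaling, a singularity at scale $r$ should dissipate an amount $r^{4-2\alpha}$ in a tube of volume $r^{2+\alpha}$. A counting argument can therefore give a null set only if $\alpha\ge2/3$. We do not prove that the threshold or the dimension is optimal, and we do not decide whether $\Sigma$ can be nonempty.

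Both theorems come from a local criterion. Fix a radial function $0\le\rho\in C_c^\infty(B_1)$ of integral one. Put $\rho_r=r^{-2}\rho(\cdot/r)$ and $u_r=\rho_r*u$. The field $u_r$ is continuous, bounded, Lipschitz in $x$ and divergence free, so its flow preserves area. We call a solution of $\dot X=u_r(t,X)$ an *$r$-trajectory*. Define the scale-invariant quantity

$$
A_p(t,x,r):=r^{\alpha-2/p}\min_{c\in\mathbb R}\ \sup_{R\ge r}\frac1R\|\theta(t)-c\|_{L^p(B_R(x))}.
$$

**Theorem 1.3.** *Let $1/2<\alpha<1$ and $2/\alpha<p<2/(1-\alpha)$. There are constants $\varepsilon_0,C_n>0$, depending only on $\alpha,p,n$, with the following property. Let $\theta$ be a suitable weak solution, $t_0\in\mathcal T$, and $X$ an $r$-trajectory. If $A_p(t_0,X(t_0),r)\le\varepsilon_0$, then*

$$
|\nabla^n\theta(t,x)|\le C_nr^{1-\alpha-n}\qquad\text{for } r^\alpha\le t-t_0\le2r^\alpha,\quad|x-X(t)|\le r/4,\quad n\ge1 .
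$$

**Remark 1.2.** If $|\theta(t_0,x)-\theta(t_0,x_0)|=o(|x-x_0|^{1-\alpha})$ as $x\to x_0$, then $A_p(t_0,x_0,r)\to0$ as $r\to0$. The hypothesis is thus a pointwise, averaged form of (1.2).

The obstacle in the proof is the flux term in (1.3). It is superlinear, and the dissipation in a single ball does not control it. We therefore use (1.3) on all balls of radius $R\ge r$ at once. In the norm $\sup_RR^{-1}\|\cdot\|_{L^p(B_R)}$, the factor $R^{-1}$ from $\nabla\zeta$ pays exactly for the extra power of $\theta$, and the estimate closes when $p\ge2/\alpha$. For the Sobolev exponent $p=4/(2-\alpha)$, the square of this norm is dominated by the maximal function of the dissipation density. The two requirements are compatible precisely when $\alpha\ge2/3$.

Several tools are borrowed. The moving frame and the comparison with the linear equation appear in [6, 27, 7]. Vasseur [29] combined a maximal function with the incompressibility of a mollified flow. Local smoothing from a condition at an earlier time was developed for the Navier–Stokes equations in [19, 20]. Lemma 2.5 is a Caccioppoli inequality with tails as in [14], and Lemma 2.6 localizes the bootstrap argument of [11].

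**Notation.** We put $q:=4/(2-\alpha)$ and $B_R:=B_R(0)$. The mean of $f$ over a ball $B$ is $f_B$, and $\mathcal M$ is the Hardy–Littlewood maximal operator in $x$. We write

$$
[f]_B^2:=\iint_{B\times B}k(x-y)|f(x)-f(y)|^2\,dx\,dy,\qquad \|f\|_{\mathcal X_m}:=\sup_{R\ge1}R^{-1}\|f\|_{L^m(B_R)} .
$$

As in [1], $S_j=\chi(2^{-j}D)$, where $\chi=1$ on $B_{3/4}$ and $\operatorname{supp}\chi\subset \overline B_{4/3}$, and $\phi_j*f=(S_j-S_{j-1})f$. For $\nu>0$ the space $\mathcal C^\nu:=B^\nu_{\infty,\infty}$ is an algebra.

## 2. Preliminaries

The first three lemmas are essentially known.

**Lemma 2.1.** *For every ball $B$ and $f\in L^2(B)$,*

$$
\|f-f_B\|_{L^q(B)}\le C[f]_B. \tag{2.1}
$$

*Let $f\in H^{\alpha/2}$, $0<\delta\le\infty$, and $g_\delta(x):=\int_{|x-y|\le\delta}k(x-y)|f(x)-f(y)|^2dy$. Then*

$$
\|f-f_{B_r(x)}\|_{L^q(B_R(x))}\le CR\,\big(\mathcal Mg_\delta(x)\big)^{1/2}\qquad\text{for } r\le R\le\delta/2. \tag{2.2}
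$$

*Proof.* Inequality (2.1) is the fractional Sobolev–Poincaré inequality [15]. Since $[f]^2_{B_R(x)}\le CR^2\mathcal Mg_\delta(x)$, it gives (2.2) with $f_{B_R(x)}$ in place of $f_{B_r(x)}$. It also shows that the means over $B_R(x)$ and $B_{R'}(x)$, for $R/2\le R'\le R$, differ by at most $CR^{1-2/q}(\mathcal Mg_\delta(x))^{1/2}$. As $q>2$, we can sum these differences over dyadic radii between $r$ and $R$. ∎

**Lemma 2.2** ([2, 3]). *The kernel $H_s$ of $e^{-s\Lambda^\alpha}$ satisfies $|\nabla^nH_s(y)|\le Cs\,(s^{1/\alpha}+|y|)^{-2-\alpha-n}$ for $n=0,1$.*

**Lemma 2.3** (cf. [30, 9]). *Let $f\in C^1([s_0,s_1];C_0(\mathbb R^2))$ have spatial Fourier support in $\operatorname{supp}\widehat\phi_j$, and let $V$ be a bounded vector field. Put $F=\partial_sf+V\cdot\nabla f+\Lambda^\alpha f$. Then*

$$
\|f(s)\|_{L^\infty}\le e^{-c2^{\alpha j}(s-s_0)}\|f(s_0)\|_{L^\infty}+C2^{-\alpha j}\|F\|_{L^\infty_{s,y}} .
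$$

*Proof.* Let $|f(s)|$ attain its maximum at $x$, say with $f(s,x)>0$. Then $\nabla f(s,x)=0$. We can write $f=\nabla\cdot W$ with $\|W\|_{L^\infty}\le C2^{-j}\|f\|_{L^\infty}$. The integrand defining $\Lambda^\alpha f(x)$ is nonnegative, so we may cut it off smoothly to $|x-y|\ge\ell$. An integration by parts then gives

$$
\Lambda^\alpha f(x)\ge\big(c\,\ell^{-\alpha}-C\ell^{-1-\alpha}2^{-j}\big)\|f\|_{L^\infty}.
$$

Taking $\ell$ to be a large multiple of $2^{-j}$, we obtain $\frac d{ds}\|f\|_{L^\infty}+c2^{\alpha j}\|f\|_{L^\infty}\le\|F\|_{L^\infty}$ for almost every $s$. ∎

For $f\in L^2$ and $c\in\mathbb R$ we define the normalized velocity

$$\mathcal R(f+c):=R^\perp f-\int\rho\,R^\perp f\,dy .$$

It is bounded in the norms with linear growth.

**Lemma 2.4.** *Let $2<m<\infty$. Then $\|\mathcal Rf\|_{\mathcal X_m}\le C\|f\|_{\mathcal X_m}$ for $f\in L^2+\mathbb R$. The same bound holds for the norm $\sup_{R\ge1}R^{-1}\|f\|_{L^m(I\times B_R)}$, where $I$ is any time interval.*

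*Proof.* Let $f_0=f\mathbf 1_{B_1}$ and $f_i=f\mathbf 1_{B_{2^i}\setminus B_{2^{i-1}}}$ for $i\ge1$. Then $\mathcal Rf=\sum_i\mathcal Rf_i$ in distributions. For $f=1$ this holds because $\mathcal R\mathbf 1_{B_\ell}\to0$ locally uniformly as $\ell\to\infty$.

Since $|R^\perp\rho(y)|\le C(1+|y|)^{-2}$, we have $|\int\rho R^\perp f_i|\le C2^{-2i/m}\|f_i\|_{L^m}$. With the $L^m$ boundedness of $R^\perp$ this gives

$$
\|\mathcal Rf_i\|_{L^m(B_R)}\le C(R2^{-i})^{2/m}\|f_i\|_{L^m}\qquad\text{if }2^i\le4R .
$$

If $2^i>4R$, the kernel $K$ of $R^\perp$ satisfies $|K(x-y)-K(x'-y)|\le CR|y|^{-3}$ for $x,x'\in B_R$ and $y\in\operatorname{supp}f_i$. Hence

$$
\|\mathcal Rf_i\|_{L^m(B_R)}\le C(R2^{-i})^{1+2/m}\|f_i\|_{L^m}\qquad\text{if }2^i>4R .
$$

Insert $\|f_i\|_{L^m}\le2^i\|f\|_{\mathcal X_m}$ and sum. Both series are geometric, because $m>2$, and the total is at most $CR\|f\|_{\mathcal X_m}$. For the second statement, take the $L^m(I)$ norm of each term before summing. ∎

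We now introduce the moving frame. Given a suitable weak solution, an $r$-trajectory $X$, a time $t_0>0$ and a constant $c$, put $t=t_0+r^\alpha s$ and

$$
\Theta(s,y):=r^{\alpha-1}\big(\theta(t,X(t)+ry)-c\big),\qquad b(s,y):=r^{\alpha-1}\big(u(t,X(t)+ry)-\dot X(t)\big). \tag{2.3}
$$

We call $\Theta$ a *rescaled solution*. It satisfies

$$
\partial_s\Theta+\nabla\cdot(b\Theta)+\Lambda^\alpha\Theta=0,\qquad b=\mathcal R\Theta,\qquad\nabla\cdot b=0. \tag{2.4}
$$

Call $s$ *admissible* if $t_0+r^\alpha s\in\mathcal T$. Inequality (1.3) holds for $(\Theta,b)$ from every admissible time. The function $\Theta$ is bounded for $s\ge0$, but no constant below depends on that bound.

For $m\ge2$ and $R\ge1$ set

$$
L_m(s,R):=\Big(R^{-2}\int_{B_{4R}}|\Theta(s)|^m\,dy\Big)^{1/m}+R^\alpha\int_{|y|>4R}\frac{|\Theta(s,y)|}{|y|^{2+\alpha}}\,dy .
$$

A dyadic decomposition shows that

$$
L_m(s,R)\le CR^{1-2/p}\|\Theta(s)\|_{\mathcal X_p}\qquad\text{if } m\le p<\frac2{1-\alpha}. \tag{2.5}
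$$

**Lemma 2.5.** *Let $m\ge2$, $R\ge1$ and $w=|\Theta|^{m/2-1}\Theta$. If $s_0$ is admissible and $s>s_0$, then*

$$
\begin{aligned}
&\|\Theta(s)\|^m_{L^m(B_R)}+\int_{s_0}^s\Big([w]_{B_R}^2+\|\Theta\|^m_{L^{mq/2}(B_R)}\Big)\\
&\qquad\le C\|\Theta(s_0)\|^m_{L^m(B_{2R})}+C\int_{s_0}^s\Big(\frac1R\int_{B_{2R}}|b||\Theta|^m\,dy+R^{2-\alpha}L_m(\cdot,R)^m\Big).
\end{aligned}
$$

*Proof.* We use (1.3) with $\beta(a)=|a|^m$. Take $\zeta=\zeta(y)$ with $\mathbf 1_{B_R}\le\zeta\le\mathbf 1_{B_{2R}}$ and $|\nabla\zeta|\le C/R$. Only the term $\mathcal E(\Theta,\zeta\beta'(\Theta))$ needs an argument. Writing arguments as subscripts, set

$$
D_{xy}:=\beta(\Theta_y)-\beta(\Theta_x)-\beta'(\Theta_x)(\Theta_y-\Theta_x).
$$

By Taylor's formula, $D_{xy}\ge c(|\Theta_x|+|\Theta_y|)^{m-2}|\Theta_x-\Theta_y|^2\ge c|w_x-w_y|^2$. Moreover,

$$
(\Theta_x-\Theta_y)\big(\zeta_x\beta'(\Theta_x)-\zeta_y\beta'(\Theta_y)\big)=\zeta_xD_{xy}+\zeta_yD_{yx}+(\zeta_x-\zeta_y)\big(\beta(\Theta_x)-\beta(\Theta_y)\big). \tag{2.6}
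$$

Because $\alpha<1$, we have $\int k(x-y)|\zeta_x-\zeta_y|\,dy\le CR^{-\alpha}$. The pairs $(x,y)\in B_{4R}\times B_{4R}$ therefore contribute at least

$$c[w]^2_{B_R}-CR^{-\alpha}\int_{B_{4R}}|\Theta|^m .$$

For the other pairs, the integrand vanishes unless one point lies in $B_{2R}$ and the other outside $B_{4R}$. Since $\Theta\beta'(\Theta)\ge0$, these pairs contribute at least

$$
-C\int_{B_{2R}}|\Theta|^{m-1}dx\int_{|y|>4R}\frac{|\Theta(y)|}{|y|^{2+\alpha}}\,dy .
$$

Both negative terms are bounded by $CR^{2-\alpha}L_m^m$. Finally, (2.1) gives

$$
\|\Theta\|^m_{L^{mq/2}(B_R)}=\|w\|^2_{L^q(B_R)}\le C[w]_{B_R}^2+CR^{-\alpha}\|w\|_{L^2(B_R)}^2 ,
$$

and the last term is again at most $CR^{2-\alpha}L_m^m$. ∎

Local Hölder continuity above the critical exponent implies local smoothness.

**Lemma 2.6.** *Let $2<p<2/(1-\alpha)$ and $1-\alpha<\gamma<1$. Suppose that a rescaled solution satisfies*

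$$\|\Theta(s)\|_{\mathcal X_p}+\|\Theta(s)\|_{C^\gamma(B_{1/2})}\le1\qquad\text{for } 1/2\le s\le2.$$

*Then $|\nabla^n\Theta|\le C_n$ on $[1,2]\times\overline B_{1/4}$ for every $n$.*

*Proof.* Let $(P_\nu)$ be the following statement: for every $\zeta\in C_c^\infty(B_{1/2})$ and $s_0>1/2$, the norm $\|\zeta\Theta(s)\|_{\mathcal C^\nu}$ is bounded on $[s_0,2]$ by a constant depending only on $\alpha,p,\gamma,\nu,\zeta,s_0$. By hypothesis $(P_\gamma)$ holds. It suffices to show that $(P_\nu)$ implies $(P_{\nu+\gamma+\alpha-1})$ for $\nu\ge\gamma$.

Fix $\zeta$, and let $\zeta'\in C_c^\infty(B_{1/2})$ equal one near $\operatorname{supp}\zeta$. The function $\zeta'\Theta$ is bounded in $\mathcal C^\nu\cap L^2$, so $\mathcal R(\zeta'\Theta)$ is bounded in $\mathcal C^\nu$. Near $\operatorname{supp}\zeta$, the function $\mathcal R((1-\zeta')\Theta)$ is smooth. Its derivatives there are bounded by $C\int|\Theta|(1+|y|)^{-3}dy\le C$, and its size is controlled by Lemma 2.4. Hence $(P_\nu)$ also holds for $b$.

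Write $b=\nabla^\perp\Psi$ in $B_{1/2}$ with $\Psi(s,0)=0$. The field $V:=\nabla^\perp(\zeta'\Psi)$ is divergence free, is bounded in $\mathcal C^\nu$, and equals $b$ on $\operatorname{supp}\zeta$. The function $z:=\zeta\Theta$ solves

$$
\partial_sz+\nabla\cdot(Vz)+\Lambda^\alpha z=F:=\Theta\,b\cdot\nabla\zeta+\int k(y)\big(\zeta-\zeta(\cdot-y)\big)\Theta(\cdot-y)\,dy .
$$

We claim that $F$ is bounded in $\mathcal C^\nu$. This is clear for the first term. In the integral, split $\Theta=\zeta'\Theta+(1-\zeta')\Theta$. For the first part use $\|\zeta-\zeta(\cdot-y)\|_{\mathcal C^\nu}\le C\min(|y|,1)$ and $\alpha<1$. The second part equals $\zeta\cdot\big(k*((1-\zeta')\Theta)\big)$. It is smooth with bounded derivatives, because $1-2/p<\alpha$.

For $j\ge3$ put $z_j=\phi_j*z$, $f^\flat=S_{j-3}f$ and $f^\sharp=f-f^\flat$. Since $\phi_j*z^\flat=0$ and $\phi_j*(V^\flat\cdot\nabla z^\flat)=0$,

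$$
\phi_j*\nabla\cdot(Vz)-V\cdot\nabla z_j=\int\nabla\phi_j(\cdot-y)\cdot\big(V(y)-V(\cdot)\big)z^\sharp(y)\,dy+\phi_j*(V^\sharp\cdot\nabla z^\flat).
$$

The right side is bounded by

$$C2^{(1-\gamma)j}\big(\|V\|_{\mathcal C^\gamma}\|z^\sharp\|_{L^\infty}+\|V^\sharp\|_{L^\infty}\|z\|_{\mathcal C^\gamma}\big)\le C2^{(1-\gamma-\nu)j}.$$

Weak continuity in time and the Hölder bounds make $z$ and $V$ continuous in time with values in $C_0$. The equation then shows that $z_j\in C^1([s_0,2];C_0)$. By Lemma 2.3,

$$
\|z_j(s)\|_{L^\infty}\le Ce^{-c2^{\alpha j}(s-s_0)}2^{-\nu j}+C2^{-(\nu+\gamma+\alpha-1)j}.
$$

Since $s_0>1/2$ is arbitrary, $(P_{\nu+\gamma+\alpha-1})$ follows. ∎

## 3. Proof of Theorems

### 3.1. The local criterion

Let $\alpha$ and $p$ be as in Theorem 1.3, and put $\sigma:=\alpha-2/p>0$. With the best choice of $c$ in (2.3),

$$A_p(t_0,X(t_0),r)=\|\Theta(0)\|_{\mathcal X_p}.$$

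We first show that smallness of this norm persists, and that $\Theta$ stays close to a solution of the linear equation.

**Proposition 3.1.** *There are $\varepsilon_1,\kappa>0$ with the following property. If $t_0\in\mathcal T$ and $\|\Theta(0)\|_{\mathcal X_p}\le\varepsilon\le\varepsilon_1$, then*

$$
\|\Theta(s)\|_{\mathcal X_p}+\|b(s)\|_{\mathcal X_p}\le C\varepsilon\qquad\text{for }0\le s\le2. \tag{3.1}
$$

*Moreover, $h(s):=e^{-s\Lambda^\alpha}\Theta(0)$ satisfies*

$$
|h|+|\nabla h|\le C\varepsilon\ \text{ on }[\tfrac14,2]\times B_2,\qquad\|\Theta-h\|_{L^p((1/4,2)\times B_1)}\le C\varepsilon^{1+\kappa}. \tag{3.2}
$$

*Proof.* Set

$$
Y(s):=\|\Theta(s)\|_{\mathcal X_p},\qquad Z(s):=\sup_{R\ge1}R^{-1}\|\Theta\|_{L^{p+1}((0,s)\times B_R)} .
$$

Since $\Theta$ is bounded, $Y$ is bounded, and $Z$ is continuous with $Z(0)=0$. By Hölder's inequality and Lemma 2.4,

$$
\frac1R\int_0^s\!\int_{B_{2R}}|b||\Theta|^p\le CR^pZ(s)^{p+1}.
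$$

By (2.5), $R^{2-\alpha}L_p^p\le CR^pY^p$. Lemma 2.5 with $m=p$ therefore gives, for all $R\ge1$,

$$
R^{-p}\Big(\|\Theta(s)\|^p_{L^p(B_R)}+\int_0^s\|\Theta\|^p_{L^{pq/2}(B_R)}\Big)\le C\varepsilon^p+C\int_0^sY^p+CZ(s)^{p+1}. \tag{3.3}
$$

Take the supremum over $R$ and apply Gronwall's inequality. For $s\le2$, both $Y(s)^p$ and the left side of (3.3) are then at most $C(\varepsilon^p+Z(s)^{p+1})$.

Since $1-2/q=\alpha/2$, Hölder's inequality gives

$$
\|f\|_{L^{p+1}}^{p+1}\le\|f\|_{L^p}^{p+1-2/\alpha}\,\|f\|_{L^{pq/2}}^{2/\alpha}. \tag{3.4}
$$

We apply this on $B_R$ and integrate in time, which is possible because $2/\alpha\le p$. The result is

$$Z(s)^p\le C\varepsilon^p+CZ(s)^{p+1}.$$

By continuity, $Z(2)\le C\varepsilon$ if $\varepsilon_1$ is small. Together with Lemma 2.4 this proves (3.1). Lemma 2.5 with $m=2$ and $R=2$ now yields

$$
\int_0^2[\Theta]^2_{B_2}\,ds\le C\varepsilon^2. \tag{3.5}
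$$

The first bound in (3.2) follows from Lemma 2.2, since $1-2/p<\alpha$. For the second, let $0<\mu\le1$. Testing (2.4) with translates of $H_{s-s'}*\rho_\mu$ gives

$$
\rho_\mu*(\Theta-h)(s)=-\int_0^s\nabla(H_{s-s'}*\rho_\mu)*(b\Theta)(s')\,ds' .
$$

By Lemma 2.2, the kernel here is bounded by $C\mu^{-3}(1+|y|)^{-3-\alpha}$. By (3.1),

$$\int_{B_R}|b\Theta|\,dy\le C\varepsilon^2R^{4-4/p}\le C\varepsilon^2R^{2+2\alpha}\qquad(R\ge1).$$

As $\alpha<1$, summation over dyadic $R$ gives $|\rho_\mu*(\Theta-h)|\le C\mu^{-3}\varepsilon^2$ on $[0,2]\times B_1$.

Next, $\|\Theta-\rho_\mu*\Theta\|_{L^2(B_1)}\le C\mu^{\alpha/2}[\Theta]_{B_2}$, and $|h-\rho_\mu*h|\le C\mu\varepsilon$ on $[\frac14,2]\times B_1$. Using (3.5) and choosing $\mu=\varepsilon^{1/4}$, we find

$$
\|\Theta-h\|_{L^2((1/4,2)\times B_1)}\le C\varepsilon^{1+\alpha/8}.
$$

The $L^{p+1}$ norm of $\Theta-h$ on the same set is at most $C\varepsilon$. Interpolation completes the proof. ∎

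The quantity $A_p$ then decays from one scale to the next.

**Proposition 3.2.** *There are $\lambda\in(0,1/4]$ and $\varepsilon_2\in(0,\varepsilon_1]$ with the following property. Let $t_0\in\mathcal T$, let $X$ be an $r$-trajectory, and suppose that $A_p(t_0,X(t_0),r)\le\varepsilon\le\varepsilon_2$. Let*

$$r^\alpha/2\le t-t_0\le2r^\alpha,\qquad|x-X(t)|\le r/2,$$

*and let $X'$ be the $\lambda r$-trajectory through $(t,x)$. Then there is $t'\in\mathcal T$ such that*

$$
(\lambda r)^\alpha\le t-t'\le2(\lambda r)^\alpha,\qquad A_p(t',X'(t'),\lambda r)\le\lambda^{\sigma/2}\varepsilon .
$$

*Proof.* We require $2\lambda^\alpha\le1/4$, and we choose $\varepsilon_2$ after $\lambda$. Constants $C$ in this proof are independent of $\lambda$. Let $\bar s=(t-t_0)/r^\alpha$.

In the frame (2.3), the curve $X'$ becomes $y(s)=(X'-X)/r$. It satisfies $\dot y=(\rho_\lambda*b)(s,y)$ and $|y(\bar s)|\le1/2$. By (3.1), $|\rho_\lambda*b|\le C\lambda^{-2/p}\varepsilon$ on $B_1$. Hence $|y(s)|\le3/4$ on $[0,2]$ if $\varepsilon_2$ is small.

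The interval $[\bar s-2\lambda^\alpha,\bar s-\lambda^\alpha]$ lies in $[\frac14,2]$. By (3.2), it contains an admissible time $s'$ with

$$
\|\Theta(s')-h(s')\|_{L^p(B_1)}\le C\lambda^{-\alpha/p}\varepsilon^{1+\kappa}\le\lambda\varepsilon ,
$$

again if $\varepsilon_2$ is small. Put $y'=y(s')$ and $c'=h(s',y')$, so that $|c'|\le C\varepsilon$.

For $\lambda\le R\le1/4$, the gradient bound on $h$ gives

$$
\|\Theta(s')-c'\|_{L^p(B_R(y'))}\le\lambda\varepsilon+C\varepsilon R^{1+2/p}\le C\varepsilon R .
$$

For $R\ge1/4$, the same norm is at most $C\varepsilon R+C\varepsilon R^{2/p}\le C\varepsilon R$ by (3.1). Thus, with $t'=t_0+r^\alpha s'$,

$$
A_p(t',X'(t'),\lambda r)\le\lambda^\sigma\sup_{R\ge\lambda}R^{-1}\|\Theta(s')-c'\|_{L^p(B_R(y'))}\le C\lambda^\sigma\varepsilon .
$$

It remains to fix $\lambda$ so small that $C\lambda^{\sigma/2}\le1$. ∎

*Proof of Theorem 1.3.* Let $\varepsilon_0\le\varepsilon_2$, and let $(t,x)$ be as in Proposition 3.2. Write $r_l=\lambda^lr$, and let $X_l$ be the $r_l$-trajectory through $(t,x)$. Apply Proposition 3.2 repeatedly, always with the same point $(t,x)$. For each $l\ge1$ we obtain a time $t_l\in\mathcal T$ with

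$$
r_l^\alpha\le t-t_l\le2r_l^\alpha,\qquad A_p(t_l,X_l(t_l),r_l)\le\lambda^{l\sigma/2}\varepsilon_0 .
$$

By (3.1) in the frame attached to $X_l$, it follows that $A_p(t,x,r_l)\le C\lambda^{l\sigma/2}\varepsilon_0$.

Put $\gamma:=1-\alpha+\sigma/2\in(1-\alpha,1)$, so that $1-\sigma/2=2/p+\gamma$. In the frame attached to $X$ we have shown that

$$
\inf_{c'}\|\Theta(s)-c'\|_{L^p(B_\ell(y))}\le C\varepsilon_0\,\ell^{2/p+\gamma}\qquad\text{for } \tfrac12\le s\le2,\quad|y|\le\tfrac12,\quad 0<\ell\le1 .
$$

Campanato's characterization of Hölder spaces and (3.1) give $\|\Theta(s)\|_{C^\gamma(B_{1/2})}\le C\varepsilon_0$ for these $s$. If $\varepsilon_0$ is small, Lemma 2.6 applies. Undoing the scaling proves the theorem. ∎

### 3.2. Case $2/3<\alpha<1$

We prove Theorem 1.1. In this range $2/\alpha<q<2/(1-\alpha)$, so Theorem 1.3 applies with $p=q$, and $2\sigma=3\alpha-2$.

Let $g(t,\cdot)$ be the function $g_\infty$ of Lemma 2.1 for $f=\theta(t)$. The energy inequality gives $\iint g\,dx\,dt\le\|\theta_0\|_{L^2}^2$, and (2.2) gives $A_q(t,x,r)^2\le Cr^{2\sigma}\mathcal Mg(t,x)$. We can therefore fix $a>0$ such that $A_q\le\varepsilon_0$ outside

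$$
G_r:=\{(t,x):\mathcal Mg(t,x)>ar^{-2\sigma}\}.
$$

The weak-type maximal inequality [28] gives, for the time slices,

$$
|G_r(t)|\le Cr^{2\sigma}\int_{\{g(t)>ar^{-2\sigma}/2\}}g(t,x)\,dx. \tag{3.6}
$$

Let $I_r(t)=[t-\frac74r^\alpha,\,t-\frac54r^\alpha]$. Define $N_r$ as the set of points $(t,x)$ with $t>2r^\alpha$ whose $r$-trajectory $X$ satisfies $(t_0,X(t_0))\in G_r$ for almost every $t_0\in I_r(t)$. This set is measurable by Fubini's theorem. Since the flow of $u_r$ preserves area,

$$
|N_r(t)|\le\frac2{r^\alpha}\int_{I_r(t)}|G_r(t_0)|\,dt_0,\qquad\text{and hence}\qquad|N_r|\le|G_r|. \tag{3.7}
$$

From (3.6) and (3.7) we conclude that

$$
|N_r|\le Cr^{2\sigma}\|\theta_0\|_{L^2}^2,\qquad|N_r|=o(r^{2\sigma})\quad\text{as }r\to0. \tag{3.8}
$$

Suppose that $(t',x')\notin N_r$ and $t'>2r^\alpha$, and let $X$ be the $r$-trajectory through $(t',x')$. Then Theorem 1.3 applies at some $t_0\in\mathcal T\cap I_r(t')$. Its estimates hold in the open tube

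$$
\{(t,x):|t-t'|<r^\alpha/4,\ |x-X(t)|<r/4\}, \tag{3.9}
$$

which therefore does not meet $\Sigma$. This proves assertion (3).

For the other assertions we use an elementary fact, proved by choosing a maximal $\ell$-separated subset. If $E^\ell$ is the $\ell$-neighbourhood of $E\subset\mathbb R^n$, then

$$
E\text{ can be covered by }C\ell^{-n}|E^\ell|\text{ balls of radius }\ell. \tag{3.10}
$$

In particular, $\mathcal H^d(E)=0$ if $\liminf_{\ell\to0}\ell^{d-n}|E^\ell|=0$.

*Proof of assertion (2).* By (3.9), $\Sigma(t)^{r/4}\subset N_r(t)$ whenever $t>2r^\alpha$. Along any sequence $r\to0$, (3.8) and Fatou's lemma give $\liminf r^{-2\sigma}|N_r(t)|=0$ for almost every $t$. Since $2-2\sigma=4-3\alpha$, this is the case $d=1$.

Let $d<1$. The function $t\mapsto\int g(t,x)\,dx$ is integrable. By [17, §2.4.3], we have $\int_{t-\tau}^t\int g=o(\tau^d)$ as $\tau\to0$ for $\mathcal H^d$-almost every $t$. At such times, (3.6) and (3.7) give

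$$|N_r(t)|=o\big(r^{2\sigma-\alpha+\alpha d}\big).$$

The claim follows, since $2-(2\sigma-\alpha+\alpha d)=4-2\alpha-\alpha d$.

*Proof of assertion (1).* Fix $t_1>0$. Constants may now depend on $t_1$ and $\theta$. We work in $\{t\ge t_1/2\}$ with small $r$. By (3.9), the following holds for $v\ge1$:

$(*)$ *If $(t,x)\in\Sigma$, $t\ge t_1$, and $|u_r|\le v$ on the space-time ball of radius $r$ about $(t,x)$, then the concentric ball of radius $r/(16v)$ lies in $N_r$.*

The kernel of $\theta\mapsto u_{r/2}-u_r$ has an $L^1$ norm independent of $r$, and $\|u_1\|_{L^\infty}\le C\|\theta\|_{L^2}$. Hence $\|u_r\|_{L^\infty}\le C\log(2/r)$.

By $(*)$ and (3.8), the neighbourhood of $\Sigma\cap\{t\ge t_1\}$ of radius $cr/\log(2/r)$ has volume at most $Cr^{2\sigma}$. This closed set is therefore bounded, and so compact. By (3.10), its upper box dimension is at most $3-2\sigma=5-3\alpha$.

To obtain the statement on Hausdorff measure we remove the logarithm. The kernel $K_r$ of $\theta\mapsto\nabla u_r$ satisfies $|K_r(y)|\le C(r+|y|)^{-3}$. The kernel of $\theta\mapsto\Lambda^\alpha u_r$ has $L^1$ norm $Cr^{-\alpha}$. Also, by [28],

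$$
\int(r+|x-y|)^{-3}|u(y)-u_r(x)|\,dy\le\frac Cr\|u\|_{BMO}\le\frac Cr\|\theta\|_{L^\infty}.
$$

By (1.1), $|\partial_tu_r|\le C|K_r|*|u\theta|+|\Lambda^\alpha u_r|$. Consequently

$$
|\nabla u_r|+|\partial_tu_r|\le\frac Cr\,(1+|u_r|). \tag{3.11}
$$

For $M\in\mathbb N$ let

$$\Sigma_M:=\Big\{(t,x)\in\Sigma:\ t\ge t_1,\ \sup_{j\ge0}|u_{2^{-j}}(t,x)|\le M\Big\}.$$

By (3.11), $\log(1+|u_r|)$ is Lipschitz in $(t,x)$ with constant $C/r$. So for $r=2^{-j}$, statement $(*)$ applies at every point of $\Sigma_M$ with $v=C(1+M)$. The second part of (3.8) and (3.10) give $\mathcal H^{5-3\alpha}(\Sigma_M)=0$.

It remains to consider the points with $t\ge t_1$ at which $\sup_j|u_{2^{-j}}|=\infty$. Put $f_j=u_{2^{-j-1}}-u_{2^{-j}}$. Each such point belongs to infinitely many of the sets

$$E_j:=\{(t,x):t\ge t_1,\ |f_j(t,x)|>j^{-2}\}.$$

By (3.11), $f_j$ is Lipschitz in $(t,x)$ with constant $Cj2^j$. Hence $|f_j|>j^{-2}/2$ on the $\ell_j$-neighbourhood of $E_j$, where $\ell_j=cj^{-3}2^{-j}$. The energy inequality gives $\|f_j\|^2_{L^2_{t,x}}\le C2^{-\alpha j}$. By Chebyshev's inequality and (3.10), $E_j$ is covered by $Cj^42^{-\alpha j}\ell_j^{-3}$ balls of radius $\ell_j$. Since $\alpha<1$,

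$$
\sum_jj^42^{-\alpha j}\ell_j^{-3}\,\ell_j^{5-3\alpha}\le C\sum_jj^{7}\,2^{-2(1-\alpha)j}<\infty .
$$

Thus $\limsup_jE_j$ is $\mathcal H^{5-3\alpha}$-null. As $M$ and $t_1$ are arbitrary, $\mathcal H^{5-3\alpha}(\Sigma)=0$. ∎

### 3.3. Case $\alpha=2/3$

We prove Theorem 1.2. Now $q=3=2/\alpha$, and Theorem 1.3 does not apply with $p=q$. We shall reach its hypothesis with $p=4$ after a short time.

Fix $t_1>0$ and a small $\varepsilon>0$. Put $R_*=r^{-3/4}$ and $\delta=4rR_*=4r^{1/4}$. Let $g_\delta(t,\cdot)$ be the function of Lemma 2.1 for $f=\theta(t)$, and define

$$
G_r:=\{(t,x):\mathcal Mg_\delta(t,x)>\varepsilon^2\}.
$$

By the maximal inequality and dominated convergence,

$$|G_r|\le C\varepsilon^{-2}\iint g_\delta\,dx\,dt\to0\qquad\text{as } r\to0.$$

Let $X$ be an $r$-trajectory, and let $t_0\in\mathcal T$ satisfy $t_0\ge t_1$ and $(t_0,X(t_0))\notin G_r$. In (2.3), let $c$ be the mean of $\theta(t_0)$ over $B_r(X(t_0))$. We have $|\Theta|\le Cr^{-1/3}\sup_{t\ge t_1}\|\theta(t)\|_{L^\infty}$. This bound and (2.2) give, for all $r$ small in terms of $\varepsilon$, $t_1$ and $\theta$,

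$$
|\Theta|\le\varepsilon R_*^{1/2},\qquad\|\Theta(0)\|_{L^3(B_R)}\le C\varepsilon R\quad\text{for }1\le R\le2R_*. \tag{3.12}
$$

For $s\le1$ set $Z(s):=\sup_{R\ge1}R^{-1}\|\Theta\|_{L^4((0,s)\times B_R)}$. This function is continuous, and $Z(0)=0$. By Lemma 2.4, and by the dyadic decomposition used for (2.5),

$$
\|b\|_{L^4((0,s)\times B_R)}\le CRZ(s),\qquad\|L_m(\cdot,R)\|_{L^4(0,s)}\le CR^{1/2}Z(s)\quad(m=3,4). \tag{3.13}
$$

The radii $R\ge R_*$ contribute at most $C\varepsilon$ to $Z$, by the first bound in (3.12). For $R\le R_*$, Lemma 2.5 with $m=3$ gives

$$
\sup_{s'\le s}\|\Theta(s')\|^3_{L^3(B_R)}+\int_0^s\|\Theta\|^3_{L^{9/2}(B_R)}\le CR^3\big(\varepsilon^3+Z(s)^4+s^{1/4}Z(s)^3\big).
$$

Here we used $2-\alpha+3/2\le3$. Since $\|f\|_{L^4}^4\le\|f\|_{L^3}\|f\|^3_{L^{9/2}}$, we obtain

$$Z^3\le C\big(\varepsilon^3+Z^4+s^{1/4}Z^3\big).$$

By continuity there is an absolute constant $s_*\in(0,1/8]$ such that $Z(s_*)\le C\varepsilon$, provided $\varepsilon$ is small.

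Next consider

$$
W^4:=\sup_{R\ge1}R^{-4}\Big(\sup_{s\le s_*}s\|\Theta(s)\|^4_{L^4(B_R)}+\int_0^{s_*}s\|\Theta(s)\|^4_{L^6(B_R)}\,ds\Big),
$$

which is finite because $\Theta$ is bounded. Take Lemma 2.5 with $m=4$ and integrate it over $s_0\in(0,s)$. With (3.13) this gives

$$
W^4\le CZ(s_*)^4+C\sup_{R\ge1}R^{-5}\int_0^{s_*}\!\!\int_{B_{2R}}s\,|b||\Theta|^4\,dy\,ds .
$$

The inequality $\|f\|_{L^{16/3}}^{16/3}\le\|f\|_{L^4}^{4/3}\|f\|_{L^6}^4$ shows that $\|s^{1/4}\Theta\|_{L^{16/3}((0,s_*)\times B_R)}\le RW$. By Hölder's inequality and (3.13),

$$W^4\le C\varepsilon^4+C\varepsilon W^4 .$$

Thus $W\le C\varepsilon$, and $\|\Theta(s)\|_{\mathcal X_4}\le C\varepsilon$ for $s_*/2\le s\le s_*$.

Fix $\varepsilon$ so small that $C\varepsilon\le\varepsilon_0$, where $\varepsilon_0$ is the constant of Theorem 1.3 for $p=4$. Apply that theorem along $X$ at an admissible time in $[s_*/2,s_*]$. It shows that $(t,X(t))$ is regular whenever $\frac54r^\alpha\le t-t_0\le\frac74r^\alpha$.

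Define $N_r$ from the present set $G_r$ as in Section 3.2. We have proved that $\Sigma\cap\{t\ge2t_1\}\subset N_r$ for all small $r$. By (3.7), $|N_r|\le|G_r|\to0$. Since $t_1$ is arbitrary, $|\Sigma|=0$. ∎

## Appendix A. Existence of suitable weak solutions

The construction is the usual one [25, 6, 7]. We check that it gives Definition 1.

Let $\theta^\mu$ be the global smooth solution of (1.1) with the additional term $-\mu\Delta\theta^\mu$ on the left side and with initial datum $\rho_\mu*\theta_0$. It satisfies the energy inequality. It also satisfies the bound $\|\theta^\mu(t)\|_{L^\infty}\le Ct^{-1/\alpha}\|\theta_0\|_{L^2}$ of [12], whose proof is unaffected by the viscous term. For $\mu\le1$, $\partial_t\theta^\mu$ is bounded in $L^\infty(0,\infty;H^{-3})$.

By the Aubin–Lions lemma there is a sequence $\mu\to0$ along which:

- $\theta^\mu(t)\rightharpoonup\theta(t)$ in $L^2$ for every $t$, and $u^\mu\rightharpoonup u$ in $L^2((0,T)\times\mathbb R^2)$ for every $T$;
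- $\theta^\mu\to\theta$ in $L^2_{\rm loc}$ and almost everywhere in space-time;
- $\theta^\mu(t)\to\theta(t)$ in $L^2_{\rm loc}(\mathbb R^2)$ for all $t$ in a set $\mathcal T\subset(0,\infty)$ with null complement.

The limit solves (1.1) and has properties 1 and 2 of Definition 1.

For smooth $\zeta\ge0$, convexity of $\beta$ shows that $\theta^\mu$ satisfies (1.3) with the additional term $\mu\iint\beta(\theta^\mu)\Delta\zeta$ on the right. This term tends to zero. By the identity (2.6), with $D_{xy}\ge0$ formed from $\theta^\mu$,

$$
\mathcal E\big(\theta^\mu,\zeta\beta'(\theta^\mu)\big)=\iint k(x-y)\zeta(x)D_{xy}\,dx\,dy+\int\beta(\theta^\mu)\Lambda^\alpha\zeta\,dx .
$$

We pass to the limit by Fatou's lemma in the first term and by dominated convergence in the second. The boundary term at time $t$ is weakly lower semicontinuous, and the one at $t_0\in\mathcal T$ converges. The flux term converges because $\beta(\theta^\mu)\to\beta(\theta)$ in $L^2_{\rm loc}$. This gives (1.3) for smooth $\zeta$, and by approximation for $\zeta\in C^1_c$.
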